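# The spectral gap of the hard-sphere Kac process converges to the Boltzmann gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Carvalho and Loss proved that the spectral gap of Kac's $N$-particle process with hard-sphere collisions is bounded below uniformly in $N$. We determine its limit. On symmetric functions, the gap equals the gap of the linearized Boltzmann operator up to $O(1/N)$. On all functions, the limit is the smaller of that gap and the tagged-particle gap. This holds for Kac's one-dimensional model and for the physical three-dimensional model. For one-dimensional hard spheres the limit lies between $1.224$ and $1.401$.

## 1. Setting and results

### The models

Fix $0<\alpha\le2$. Hard spheres correspond to $\alpha=1$, and the parameter of [4] is $\gamma=\alpha/2$. A collision $(v,w)\mapsto(v',w')$ of velocities in $\mathbb R^d$ has rate $\beta(v,w)$. We treat two models together.

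* **Model (K).** Here $d=1$ and $\beta=(v^2+w^2)^{\alpha/2}$. The pair $(v',w')$ is uniform on the circle of radius $\sqrt{v^2+w^2}$. Put $\xi(v)=(v^2-1)/\sqrt2$.
* **Model (B).** Here $d=3$, $\beta=|v-w|^\alpha$, and $v',w'=\frac{v+w}2\pm\frac{|v-w|}2e$. The unit vector $e$ has probability density $b\big(e\cdot\frac{v-w}{|v-w|}\big)$, where $b\ge0$ is even and continuous ($b$ is constant for hard spheres). Put $\xi(v)=\big(v,(|v|^2-3)/\sqrt6\big)$.

Let $\sigma_N$ be the uniform probability measure on the sphere $\{\sum_{i=1}^N\xi(v_i)=0\}$. Write $QF(v,w)=E[F(v',w')\mid v,w]$ and $K=\beta(1-Q)$. The Kac process has generator $-H_N$, where
$$H_N=\frac2{N-1}\sum_{i<j}K_{ij},\qquad \mathcal E(f,g)=\langle f,H_Ng\rangle_{L^2(\sigma_N)} .$$
Consider the infimum of $\mathcal E(f,f)$ over mean-zero unit vectors $f$. We call it

* $\Gamma_N$ when $f$ is unrestricted;
* $\Delta_N$ when $f$ is permutation symmetric;
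* $\widehat\Delta_N$ when $f=\sum_i\varphi(v_i)$.

Thus $\Gamma_N\le\Delta_N\le\widehat\Delta_N$.

Let $M$ be the standard Gaussian measure on $\mathbb R^d$. The linearized Boltzmann operator and the tagged-particle operator on $L^2(M)$ are
$$\mathcal L\varphi(v)=2\int K[\varphi(v)+\varphi(w)]\,M(dw),\qquad \mathcal T\varphi(v)=2\int K[\varphi(v)]\,M(dw).$$
Their kernels are $\operatorname{span}\{1,\xi\}$ and the constants, respectively. Their spectral gaps $\Lambda$ and $\Lambda_{\rm tag}$ are positive (see Section 4).

Write $P_Bf=E[f\mid v_i,\ i\in B]$ and $\mathcal R_N=\{h:P_{\{i\}}h=0\text{ for all }i\}$. As in [4], decompose a mean-zero function as
$$f=g+h,\qquad g\perp\mathcal R_N,\quad h\in\mathcal R_N. \tag{1}$$
Then $g$ is the best approximation of $f$ by a sum of one-particle functions.

### Previous results

For constant rates ($\alpha=0$), Janvresse [11] proved Kac's conjecture of a uniform gap. The exact value $\frac{N+2}{2(N-1)}$ in model (K) is due to Carlen, Carvalho and Loss [3] and to Maslen [12]. See [6] for model (B), and [2] for recent results on general graphs. The exact results use the invariance of spaces of polynomials, which fails for $\alpha>0$.

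For $\alpha>0$, the best results known to me are the following.

* In model (K), Carlen, Carvalho and Loss [4] proved $\liminf\Delta_N>0$, and $\limsup\widehat\Delta_N\le\Lambda$ for $\alpha<2$. For hard spheres they obtained $\widehat\Delta_N\ge0.0263$, and hence $\Lambda\ge0.0263$.
* For gap eigenfunctions they showed $\|h\|^2\le1/\log N$ along a subsequence. They obtained $\|h\|^2=O(1/N)$ and $\widehat\Delta_N-\Delta_N\to0$ only conditionally, for instance on the conjectured monotonicity of $\Delta_N$ [4, §4.2].
* In model (B) they proved $\inf_N\Gamma_N>0$ [5]. Ferreira [9] made the three-particle step of that proof quantitative.
* Sasada [13] and Carlen, Posta and Tóth [7] proved uniform lower bounds for related energy exchange models.

These results do not show that the gap converges.

### New results

Constants $c,C>0$ depend only on the model, on $\alpha$ and $b$, and on indicated exponents.

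**Theorem 1.** In both models, for $0<\alpha<2$ and all $N\ge2$,
$$|\Delta_N-\Lambda|\le\frac CN,\qquad \big|\Gamma_N-\min(\Lambda,\Lambda_{\rm tag})\big|\le\frac CN .$$
For $\alpha=2$ the same holds with $C/\sqrt N$ in place of $C/N$.

The gap is not known to be an eigenvalue, so we use approximate eigenfunctions. A *quasimode* for $\Gamma_N$ is a mean-zero unit vector $f$ with $\|(H_N-\Gamma_N)f\|\le N^{-2}$. Quasimodes for $\Delta_N$ are defined in the same way and are required to be symmetric. Quasimodes always exist, and every normalized gap eigenfunction is one.

**Theorem 2.** In both models, for $0<\alpha<2$, every quasimode satisfies $\|h\|^2\le C/N$. Moreover $0\le\widehat\Delta_N-\Delta_N\le C/N$.

**Theorem 3.** In model (K) with $\alpha=1$,
$$\sqrt{3/2}\le\Lambda<1.401<\sqrt2\le\Lambda_{\rm tag}.$$
For all large $N$, $\Gamma_N=\Delta_N\in(1.22,\,1.41)$.

At $\alpha=0$ the error in model (K) is exactly of order $1/N$. I do not prove that this order is optimal for $\alpha>0$, and I do not evaluate $C$.

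The only fact about $H_N$ that we import is
$$\Gamma_N>0\quad\text{for each fixed }N\ge2. \tag{2}$$
This is contained in [4, Theorem 2.8 and Remark 2.10] for (K) and in [5, Theorem 1.2] for (B). The different energy normalization in [5] only rescales the gap.

**Method.** The decomposition (1) and induction by conditioning come from [3, 4]. The new argument is a dichotomy. If $g$ is small, we condition on a fixed *fraction* of the particles and find that the gap exceeds that of a smaller system by a fixed factor. If $g$ is not small, it yields an approximate eigenfunction of the limiting operator, so the gap is nearly as large as the claimed limit.

## 2. Correlations at equilibrium

Write $v_D=(v_i)_{i\in D}$ and $\xi_D=\sum_{i\in D}\xi(v_i)$.

**Conditioning.** Let $|A|=n\ge2$. Put $u=0$ in (K) and $u=n^{-1}\sum_{i\in A}v_i$ in (B), and let $T_A=(dn)^{-1}\sum_{i\in A}|v_i-u|^2$. By the conservation laws, $u$ and $T_A$ are functions of $v_{A^c}$. Given $v_{A^c}$,
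$$v_i=u+\sqrt{T_A}\,y_i\quad(i\in A),\qquad y\sim\sigma_n,\qquad |u|^2+dT_A\le dN/n. \tag{3}$$

**Marginals.** Let $p_k$ be the density of a sum of $k$ independent copies of $\xi(V)$, with $V\sim M$. It lives on $\mathbb R^r$, where $r=1$ in (K) and $r=4$ in (B). Write points of $\mathbb R^r$ as $(p,s)$, with $p$ absent in (K), and set
$$L(p,s)=\log\big(1+\sqrt{2/d}\,s-|p|^2/d\big),\qquad S(p,s)=\tfrac d2L(p,s)-\sqrt{d/2}\,s .$$
These functions are smooth near $0$, and $S(x)=-|x|^2/2+O(|x|^3)$. The Gaussian and chi-square densities give
$$p_k(x)=p_k(0)\exp\{kS(x/k)-\kappa_0L(x/k)\}, \tag{4}$$
with $\kappa_0=1$ in (K) and $\kappa_0=5/2$ in (B). By Stirling's formula, for large $k$,
$$p_k(0)=(2\pi k)^{-r/2}(1+O(1/k)),\qquad \sup p_k\le Ck^{-r/2}.$$

For $N$ large and $|D|=m\le N/2$, the law of $v_D$ has density $G_m=p_{N-m}(-\xi_D)/p_N(0)\le C$ with respect to $M^{\otimes m}$. Together with $\xi_D=-\xi_{D^c}$, this gives, for all $N$ and $D$,
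$$E|v_1|^p\le C_p,\qquad E|\xi_D|^8\le C|D|^4. \tag{5}$$
For $m=1,2$ and large $N$ we also have
$$|G_m-1|\le C\,\frac{1+|\xi_D|^2}N,\qquad c\le G_1\le C\ \text{ on }\{|\xi|\le\sqrt N\}. \tag{6}$$
Indeed, use (4) where $|\xi_D|\le\sqrt N$, and $G_m\le C$ elsewhere.

The next lemma is known from explicit diagonalization for single particles [3, 6], and for blocks of equal size in (K) [4, §6]. We need it for arbitrary blocks in both models.

**Lemma 1.** Let $D,D'$ be disjoint and nonempty, and let $\varepsilon=(|D|+|D'|)/N$. If $\varphi(v_D)$ and $\psi(v_{D'})$ have mean zero, then
$$\Big|E[\varphi\psi]+\frac1NE[\varphi\,\xi_D]\cdot E[\psi\,\xi_{D'}]\Big|\le C\varepsilon^2\|\varphi\|\|\psi\|.$$

*Proof.* Normalize $\|\varphi\|=\|\psi\|=1$. By (5) the left side is bounded. We may therefore assume that $\varepsilon$ is small, which forces $N$ to be large. Put $z=\xi_D/\sqrt N$ and $z'=\xi_{D'}/\sqrt N$, so that $E|z|^8,E|z'|^8\le C\varepsilon^4$.

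*Truncation.* Apply (3) with $A=D^c$. The vector $\xi(u+\sqrt{T_A}\,y)$ is an affine function of $\xi(y)$, and summing over $A$ identifies the constant term:
$$\xi(v_i)=-\xi_D/|A|+\Theta\,\xi(y_i),$$
where $\Theta=\Theta(v_D)$ is a bounded matrix. Let $W(z)=\varepsilon^4+|z|^8$. By (5),
$$E[W(z')\mid v_D]\le C(\varepsilon^4+\varepsilon^8|z|^8).$$
This is at most $CW(z)$ everywhere, and at most $C\varepsilon^4W(z)$ when $|z|>1$. The same holds with the blocks exchanged. Hence
$$E\big[|\varphi\psi|1_{|z|>1}\big]\le E\Big[\varphi^21_{|z|>1}\frac{W(z')}{W(z)}\Big]^{1/2}E\Big[\psi^2\frac{W(z)}{W(z')}\Big]^{1/2}\le C\varepsilon^2 .$$
Let $\varphi^\circ=\varphi1_{|z|\le1}$ and $\psi^\circ=\psi1_{|z'|\le1}$. Using also the eighth moments, we obtain
$$|E[\varphi\psi-\varphi^\circ\psi^\circ]|+|E\varphi^\circ|+|E[(\varphi-\varphi^\circ)z]|\le C\varepsilon^2, \tag{7}$$
and likewise for $\psi$.

*Expansion.* On $|z|,|z'|\le1$, the law of $(v_D,v_{D'})$ has density
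$$e^{F(z,z')}=\frac{p_{N-|D|-|D'|}(-\sqrt N(z+z'))\;p_N(0)}{p_{N-|D|}(-\sqrt Nz)\;p_{N-|D'|}(-\sqrt Nz')}$$
with respect to the product of its marginals. By (4) and $1/N\le\varepsilon$,
$$F(0,0)=O(\varepsilon),\qquad\nabla F(0,0)=O(\sqrt\varepsilon),\qquad\nabla^2F=O(1),$$
$$\nabla_z\nabla_{z'}F=-\mathrm{Id}+O\big(\varepsilon+\sqrt\varepsilon(|z|+|z'|)\big).$$
The first line gives $F=O(\varepsilon+|z|^2+|z'|^2)$. Integrating the mixed derivative and using $e^F=1+F+O(F^2)$ gives
$$e^F=1+F(z,0)+F(0,z')-F(0,0)-z\cdot z'+O(\varepsilon^2+|z|^4+|z'|^4).$$

Multiply by $\varphi^\circ\psi^\circ$ and integrate against the product of the marginals. The terms depending on at most one block contribute $O(\varepsilon^2)$ by (7). The remainder contributes $O(\varepsilon^2)$ by Cauchy–Schwarz. The bilinear term contributes $-E[\varphi z]\cdot E[\psi z']+O(\varepsilon^2)$, again by (7). ∎

For product measures, the next lemma follows from the Efron–Stein decomposition [8]; compare [10]. The conservation laws destroy that decomposition, so we use a self-improving inequality instead. Bold $\mathbf E$ and $\mathbf P$ refer to random sets of indices.

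**Lemma 2.** If $h\in\mathcal R_N$ and $B$ is a uniformly random set of $m$ indices, then
$$\mathbf E\|P_Bh\|^2\le C(m/N)^2\|h\|^2 .$$

*Proof.* Let $\|h\|=1$. First let $B,B'$ be independent random sets, each containing every index independently with probability $\varepsilon$. Put $t(\varepsilon)=\mathbf E\|P_Bh\|^2=\langle h,\mathbf EP_Bh\rangle$. Then
$$t(\varepsilon)^2\le\|\mathbf EP_Bh\|^2=\mathbf E\langle P_Bh,P_{B'}h\rangle .$$

Let $I=B\cap B'$, $D=B\setminus I$, $D'=B'\setminus I$ and $n=N-|I|$. The inner product on the right equals $\|P_Ih\|^2$ plus the expected conditional covariance given $v_I$. That covariance vanishes if $D$ or $D'$ is empty, and in particular if $n\le1$.

For $n\ge2$, use the variables $y$ of (3) with $A=I^c$, and set $a_i=E[h\,\xi(y_i)\mid v_I]$ for $i\notin I$. Apply Lemma 1 conditionally on $v_I$. Since $(|D|+|D'|)/n\le|B\cup B'|/N$,
$$\langle P_Bh,P_{B'}h\rangle\le\|P_Ih\|^2-\frac1nE\sum_{i\in D,\,j\in D'}a_i\cdot a_j+C\frac{|B\cup B'|^2}{N^2}\|P_Bh\|\|P_{B'}h\|. \tag{8}$$
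The first term on the right has average $t(\varepsilon^2)$.

*The second term.* We have $\sum_ia_i=0$. Given $I$, each remaining index independently lies in $D$ with probability $\pi=\varepsilon/(1+\varepsilon)$, and in $D'$ with the same probability. So the average of this term given $I$ is
$$\frac{\pi^2}n\,E\sum_i|a_i|^2 .$$
Fix a component of $\xi$. The Gram matrix of its values at the $y_i$ is permutation invariant, with zero row sums and bounded diagonal. Its norm is therefore bounded, and so $E\sum_i|a_i|^2\le C$.

If $I$ is empty, all $a_i$ vanish because $h\in\mathcal R_N$. Otherwise $1/n\le2|I|/N$. The second term thus has average at most $C\varepsilon^2\,\mathbf E|I|/N=C\varepsilon^4$.

*The third term.* We have $P_Bh=0$ for $|B|\le1$. By independence and Cauchy–Schwarz, this term has average at most
$$CN^{-2}\Big(\mathbf E\big[|B|^41_{|B|\ge2}\big]\,\mathbf P(|B|\ge2)\Big)^{1/2}t(\varepsilon).$$
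With $x=\varepsilon N$, factorial moments bound the product in parentheses by $C(x^2+x^4)\min(1,x^2)\le Cx^4$.

Combining the three terms,
$$t(\varepsilon)^2\le t(\varepsilon^2)+C\varepsilon^2t(\varepsilon)+C\varepsilon^4 .$$
The number $t_*=\sup_{0<\varepsilon\le1}t(\varepsilon)/\varepsilon^2$ is finite, since $t(\varepsilon)\le\mathbf P(|B|\ge2)\le N^2\varepsilon^2$. Dividing by $\varepsilon^4$ gives $t_*^2\le(1+C)t_*+C$. Hence $t_*$ is bounded independently of $N$.

Finally, the average of $\|P_Bh\|^2$ over sets of a given size is nondecreasing in that size. For $\varepsilon=\min(1,4m/N)$, Chebyshev's inequality gives $\mathbf P(|B|\ge m)\ge1/2$. So the average at size $m$ is at most $2t(\varepsilon)$. ∎

## 3. Functions with a small one-particle part

We now treat two *sectors* at once.

* In the symmetric sector, all functions are symmetric, $\lambda_N=\Delta_N$ and $\lambda_*=\Lambda$.
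* In the full sector, $\lambda_N=\Gamma_N$ and $\lambda_*=\min(\Lambda,\Lambda_{\rm tag})$.

The decomposition (1) commutes with permutations, so it preserves the sector.

**Lemma 3.** There are $\delta,\kappa>0$ and, for large $N$, integers $n(N)\in[N/2,N-1]$ with the following property. If $f$ is a mean-zero function in the sector and $\|g\|\le\delta\|f\|$, then
$$\mathcal E(f,f)\ge(1+\kappa)\lambda_{n(N)}\|f\|^2 .$$

*Proof.* Let $\|f\|=1$. Let $A$ be a uniformly random set of size $n=N-\lfloor\delta N\rfloor$, and let $B=A^c$. Counting pairs,
$$H_N=\frac Nn\,\mathbf E\Big[\frac2{n-1}\sum_{i<j,\ i,j\in A}K_{ij}\Big].$$
By (3) and the homogeneity of $\beta$,
$$\mathcal E(f,f)\ge\frac Nn\lambda_n\,\mathbf E\,E\big[T_A^{\alpha/2}(f-P_Bf)^2\big].$$

Put $x_A=nT_A/N\in[0,1]$, so that $x_A^{\alpha/2}\ge x_A$. At every configuration, $\mathbf Ex_A=n/N$ in (K). In (B) we have $x_A=(dNn)^{-1}\sum_{i<j,\ i,j\in A}|v_i-v_j|^2$, so $\mathbf Ex_A=(n-1)/(N-1)$. Since $x_A$ is a function of $v_B$,
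$$E[x_A(f-P_Bf)^2]\ge E[x_Af^2]-\|P_Bf\|^2.$$
By Lemma 2, $\mathbf E\|P_Bf\|^2\le2\|g\|^2+2\mathbf E\|P_Bh\|^2\le C\delta^2$. Therefore
$$\mathcal E(f,f)\ge\Big(\frac Nn\Big)^{1+\alpha/2}\Big(\frac{n-1}{N-1}-C\delta^2\Big)\lambda_n .$$
As $N\to\infty$, the coefficient of $\lambda_n$ tends to $1+\alpha\delta/2+O(\delta^2)$. Fix $\delta$ small. ∎

## 4. One-particle forms

Take $N$ large or $N=\infty$. Let $\pi_N$ be the law of $(v,w)=(v_1,v_2)$ under $\sigma_N$, with $\pi_\infty=M\otimes M$. Let $\rho_N$ be its first marginal. Put
$$\langle v\rangle=(1+|v|^2)^{1/2},\qquad\|\varphi\|_{s,N}=\|\langle v\rangle^s\varphi\|_{L^2(\rho_N)},$$
and write $(\cdot,\cdot)_N$ for the inner product of $L^2(\rho_N)$. By (3) and (5), $E[\langle w\rangle^p\mid v]\le C_p$ uniformly in $v$ and $N$.

The law of $(v,w,v',w')$ is invariant under exchanging the particles and under reversing the collision. So $Q$ is a self-adjoint contraction on $L^2(\pi_N)$. It commutes with functions of $\beta$ and of $|v|^2+|w|^2$. Consequently, for $s\ge0$,
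$$\big\|(1+|v|^2+|w|^2)^{s/2}K[\psi(v)]\big\|_{L^2(\pi_N)}\le C_s\|\psi\|_{s+\alpha,N}. \tag{9}$$

Define the nonnegative symmetric forms
$$\ell_N(\varphi,\psi)=2E\big[\varphi(v)K[\psi(v)+\psi(w)]\big],\qquad\tau_N(\varphi,\psi)=2E\big[\varphi(v)K[\psi(v)]\big].$$
Each is bounded by $C\|\varphi\|_{0,N}\|\psi\|_{\alpha,N}$, and also by $C\|\varphi\|_{\alpha/2,N}\|\psi\|_{\alpha/2,N}$. The next lemma combines Schur's test with a moment estimate of Povzner type.

**Lemma 4.** Let $s\ge0$, $R\ge1$ and $\zeta=\min(\langle v\rangle,R)^s$. For $e\in\{\ell_N,\tau_N\}$ and $\|\varphi\|_{\alpha/2,N}<\infty$,
$$e(\varphi,\zeta\varphi)\ge c_s\|\sqrt\zeta\,\varphi\|_{\alpha/2,N}^2-C_s\|\varphi\|_{0,N}^2,$$
uniformly in $R$ and in $N\le\infty$.

*Proof.* Let $\nu(v)=2E[\beta\mid v]$ and $JF(v)=2E[\beta\,(F(w)+F(v')+F(w'))\mid v]$. The kernel of $J$ is nonnegative and symmetric with respect to $\rho_N$, and
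$$e(\varphi,\zeta\varphi)\ge\int\nu\zeta\varphi^2\,d\rho_N-\int|\varphi|\,J(\zeta|\varphi|)\,d\rho_N .$$
Put $W_p=\langle v\rangle^p$. We have
$$2|\varphi(v)\varphi(x)|\le\varphi(v)^2\frac{W_p(x)}{W_p(v)}+\varphi(x)^2\frac{W_p(v)}{W_p(x)},\qquad\frac{\zeta(x)}{\zeta(v)}\le1+\frac{W_s(x)}{W_s(v)}.$$
By the symmetry of $J$, it follows that
$$e(\varphi,\zeta\varphi)\ge\int\Big(\nu-\frac{JW_p}{W_p}-\frac{JW_{p+s}}{W_{p+s}}\Big)\zeta\varphi^2\,d\rho_N. \tag{10}$$

The collision rule gives $\langle v'\rangle\le\omega\langle v\rangle+3\langle w\rangle$ and $\langle w'\rangle\le\omega'\langle v\rangle+3\langle w\rangle$. In (K), $(\omega,\omega')=(|\cos\theta|,|\sin\theta|)$ with $\theta$ uniform. In (B), $(\omega,\omega')=(\cos\frac\theta2,\sin\frac\theta2)$ with $\theta$ the angle between $v'-w'$ and $v-w$. In both cases $(\omega,\omega')$ is independent of $(v,w)$, and $\omega,\omega'<1$ almost surely.

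Since $\beta\le(\langle v\rangle+\langle w\rangle)^\alpha$, the conditional moment bounds give, for $p\ge1$,
$$JW_p/W_p\le\big(2E[\omega^p+\omega'^p]+C_p/\langle v\rangle\big)\langle v\rangle^\alpha .$$
They also give $\nu\ge c\langle v\rangle^\alpha$ for large $|v|$. Choose $p$ large. Then the bracket in (10) is at least $\frac c2\langle v\rangle^\alpha$ outside a fixed ball, and is bounded inside that ball. ∎

Taking $s=0$ shows that $\ell_\infty$ and $\tau_\infty$ are closed on $\{\|\varphi\|_{\alpha/2,\infty}<\infty\}$. They define the self-adjoint operators $\mathcal L$ and $\mathcal T$.

The positivity of their gaps is standard; see [1] for explicit estimates for $\mathcal L$ by reduction to constant rates. Briefly, for $\beta\equiv1$ the classical Hermite diagonalization gives the stated kernels and a gap $c_0>0$. Now use $\beta\ge\epsilon^\alpha(1-1_{\beta<\epsilon^\alpha})$ and $P(\beta<\epsilon^\alpha\mid v)\le C\epsilon^d$. This gives a gap of at least $\epsilon^\alpha(c_0-C\epsilon^d)$, which is positive for small $\epsilon$.

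### Families

From now on $\varphi=(\varphi_1,\dots,\varphi_N)$ denotes a family of one-particle functions. Inner products and squared norms are summed over components. Put
$$\bar\varphi=\frac1N\sum_i\varphi_i,\qquad g_\varphi=\sum_i\varphi_i(v_i),$$
$$q_N(\varphi,\psi)=N\ell_N(\bar\varphi,\bar\psi)+\sum_i\tau_N(\varphi_i-\bar\varphi,\psi_i-\bar\psi).$$
Define $q_\infty$ in the same way from $\ell_\infty$ and $\tau_\infty$, still on families with $N$ components. The splitting into $\bar\varphi$ and $\varphi_i-\bar\varphi$ is orthogonal in every weighted norm. So Lemma 4 holds for $q_N$ and $q_\infty$ with the same constants.

The form $q_\infty$ defines an operator $\mathbb L$ on $L^2(M)^N$. It acts as $\mathcal L$ on families with equal components, and as $\mathcal T$ on families with sum zero. Its kernel is
$$\mathcal Z=\{(c_i+a\cdot\xi)_{i\le N}:\ c_i\in\mathbb R,\ a\in\mathbb R^r\},$$
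and $q_N(Z,\cdot)=0$ for $Z\in\mathcal Z$. In the symmetric sector we use only families with equal components. In either sector, the gap of $\mathbb L$ is then $\lambda_*$.

The resolvent of $\mathbb L$ gains weights:
$$\|(1+\mathbb L)^{-j}\Phi\|_{j\alpha,\infty}\le C_j\|\Phi\|_{0,\infty}. \tag{11}$$
To see this, let $\Psi=(1+\mathbb L)^{-1}\Phi$. Test this equation against $\zeta\Psi$, with $\zeta=\min(\langle v\rangle,R)^{2s+\alpha}$. Lemma 4 gives
$$c\|\sqrt\zeta\,\Psi\|^2_{\alpha/2,\infty}\le C\|\Phi\|_{0,\infty}^2+\|\Phi\|_{s,\infty}\|\sqrt\zeta\,\Psi\|_{\alpha/2,\infty}.$$
Letting $R\to\infty$ yields $\|\Psi\|_{s+\alpha,\infty}\le C_s\|\Phi\|_{s,\infty}$. Iterating gives (11).

Call a family *reduced* if it is orthogonal to $\mathcal Z$ in $L^2(\rho_N)^N$.

**Lemma 5.** Let $\varphi$ be reduced, let $\psi$ be any family, and let $h\in\mathcal R_N$. Then

(a) $|\langle g_\varphi,g_\psi\rangle-(\varphi,\psi)_N|\le CN^{-1}\|\varphi\|_{0,N}\|\psi\|_{0,N}$;

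(b) $|\mathcal E(g_\varphi,g_\psi)-q_N(\varphi,\psi)|\le CN^{-1}\|\varphi\|_{0,N}\|\psi\|_{\alpha,N}$;

(c) $|\mathcal E(h,g_\psi)|\le CN^{-1/2}\|h\|\,\|\psi\|_{\alpha,N}$.

*Proof.* (a) Each $\varphi_i$ has mean zero, so we may center each $\psi_j$. Put $a_i=\int\varphi_i\xi\,d\rho_N$ and $a_j'=\int\psi_j\xi\,d\rho_N$. Since $\sum_ia_i=0$, Lemma 1 gives
$$\sum_{i\ne j}E[\varphi_i(v_i)\psi_j(v_j)]=\frac1N\sum_ia_i\cdot a'_i+O\Big(N^{-2}\sum_{i,j}\|\varphi_i\|\|\psi_j\|\Big).$$
Cauchy–Schwarz finishes the proof.

(b) We have $H_Ng_\psi=\frac2{N-1}\sum_{i<j}U_{ij}$, where $U_{ij}=K_{ij}[\psi_i(v_i)+\psi_j(v_j)]$. By (9),
$$\sum_{i<j}\|U_{ij}\|^2\le CN\|\psi\|^2_{\alpha,N}. \tag{12}$$
By conservation, $U_{ij}$ is orthogonal to $1$ and to $\xi(v_i)+\xi(v_j)$. For $k\notin\{i,j\}$, Lemma 1 therefore gives
$$|E[\varphi_k(v_k)U_{ij}]|\le CN^{-2}\|\varphi_k\|\|U_{ij}\|.$$
The total contribution of these terms to $\mathcal E(g_\varphi,g_\psi)$ is at most
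$$CN^{-3}\cdot N^{1/2}\|\varphi\|_{0,N}\cdot N^{3/2}\|\psi\|_{\alpha,N}.$$

The terms with $k\in\{i,j\}$ contribute
$$\sum_i\tau_N(\varphi_i,\psi_i)+\frac1{N-1}\sum_{i\ne j}(\ell_N-\tau_N)(\varphi_i,\psi_j).$$
Replacing $\frac1{N-1}\sum_{i\ne j}$ by $\frac1N\sum_{i,j}$ gives exactly $q_N(\varphi,\psi)$. This replacement costs at most $CN^{-1}\|\varphi\|_{0,N}\|\psi\|_{\alpha,N}$.

(c) We have $\langle h,U_{ij}\rangle=\langle P_{\{i,j\}}h,U_{ij}\rangle$. Lemma 2 with $m=2$ gives $\sum_{i<j}\|P_{\{i,j\}}h\|^2\le C\|h\|^2$. Now use (12) and Cauchy–Schwarz. ∎

If $Z\in\mathcal Z$, then $g_Z$ is constant. Hence every mean-zero sum of one-particle functions equals $g_\varphi$ for some reduced $\varphi$. By (a), for large $N$ this $\varphi$ is unique and these sums form a closed subspace. So in (1) we have $g=g_\varphi$ with $\varphi$ reduced. In the symmetric sector, uniqueness forces the components of $\varphi$ to be equal.

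**Lemma 6.** Let $\varphi$ be reduced and let $\Phi=\varphi1_{|\xi|\le\sqrt N}$. For every family $\Psi$ with $\|\Psi\|_{6,\infty}<\infty$,
$$|(\varphi,\Psi)_N-(\Phi,\Psi)_\infty|+|q_N(\varphi,\Psi)-q_\infty(\Phi,\Psi)|\le\frac CN\|\varphi\|_{0,N}\|\Psi\|_{6,\infty}.$$
The projection of $\Phi$ onto $\mathcal Z$ in $L^2(M)^N$ has norm at most $C\|\varphi\|_{0,N}/N$.

*Proof.* For a single function $\varphi$, its truncation $\Phi$, and any $U(v,w)$,
$$\int\varphi(v)U\,d\pi_N-\int\Phi(v)U\,d\pi_\infty=\int\Phi(v)U(G_2-1)\,d\pi_\infty+\int_{|\xi(v)|>\sqrt N}\varphi(v)U\,d\pi_N .$$
Use (6), $G_2\le C$ and $1_{|\xi|>\sqrt N}\le|\xi|^2/N$. Each term on the right is then bounded by
$$CN^{-1}\|\varphi\|_{0,N}\,\|(1+|v|^2+|w|^2)^2U\|_{L^2(\pi_\infty)}.$$
Apply this to each term of the inner product and of $q_N$, using (9) and $4+\alpha\le6$. This proves the first claim.

For the second claim take $\Psi\in\mathcal Z$. Then $(\varphi,\Psi)_N=0$ and $\|\Psi\|_{6,\infty}\le C\|\Psi\|_{0,\infty}$. ∎

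## 5. Proof of Theorems 1 and 2

It suffices to consider large $N$.

### Step 1. The upper bound

This step quantifies the trial function argument of [4, §5]. Choose a unit family $\Psi$ in the sector that lies in the spectral subspace of $\mathbb L$ for $[\lambda_*,\lambda_*+1/N]$. Applying (11) to $(1+\mathbb L)^j\Psi$ with $j\alpha\ge6$ gives $\|\Psi\|_{6,\infty}\le C$. By (6) and (9),
$$(\Psi,\Psi)_N=1+O(1/N),\qquad q_N(\Psi,\Psi)=\lambda_*+O(1/N),$$
and $|(\Psi,Z)_N|\le C\|Z\|_{0,N}/N$ for $Z\in\mathcal Z$.

Subtract from $\Psi$ its projection onto $\mathcal Z$ in $L^2(\rho_N)^N$. The resulting reduced family $\varphi$ satisfies
$$\|\varphi\|_{0,N}^2=1+O(1/N),\qquad\|\varphi\|_{\alpha,N}\le C,\qquad q_N(\varphi,\varphi)=q_N(\Psi,\Psi).$$
Using $g_\varphi$ as a trial function, Lemma 5 gives
$$\lambda_N\le\lambda_*+C/N,\qquad\widehat\Delta_N\le\Lambda+C/N. \tag{13}$$

### Step 2. The one-particle equation

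Let $f=g_\varphi+h$ be a quasimode for $\lambda_N$, with $\varphi$ reduced. Then $\|\varphi\|_{0,N}\le C$. Put
$$\eta=N^{-1}+N^{-1/2}\|h\|\le2N^{-1/2}.$$
Pair $(H_N-\lambda_N)f$ with $g_\psi$. Since $h\perp g_\psi$ and $\|g_\psi\|\le\sqrt N\|\psi\|_{0,N}$, Lemma 5 and (13) give
$$|q_N(\varphi,\psi)-\lambda_N(\varphi,\psi)_N|\le C\eta\|\psi\|_{\alpha,N}\quad\text{for every family }\psi. \tag{14}$$

On the support of $\rho_N$ we have $\langle v\rangle\le C\sqrt N$. Taking $\psi=\varphi$ and using Lemma 4 with $s=0$ gives
$$c\|\varphi\|^2_{\alpha/2,N}\le C+CN^{\alpha/4-1/2}\|\varphi\|_{\alpha/2,N}.$$
Since $\alpha\le2$, it follows that
$$\|\varphi\|_{\alpha/2,N}\le C. \tag{15}$$

### Step 3. Quasimodes whose one-particle part is not small

With $\delta$ from Lemma 3, we claim that
$$\|g_\varphi\|>\delta\quad\Longrightarrow\quad\lambda_N\ge\lambda_*-C\eta. \tag{16}$$

Let $\Phi$ be as in Lemma 6. By (15), $\|\varphi-\Phi\|_{0,N}\le CN^{-\alpha/8}$. Hence Lemma 5(a), (6) and (15) give
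$$c\le\|\Phi\|_{0,\infty}\le C,\qquad q_\infty(\Phi,\Phi)\le C.$$

Let $\mu$ be the spectral measure of $\Phi$ for $\mathbb L$. It is supported in $\{0\}\cup[\lambda_*,\infty)$, and $\mu(\{0\})\le CN^{-2}$ by Lemma 6. Its mass is bounded above and below, and its first moment is bounded. Fix an integer $j\ge6/\alpha$. By Jensen's inequality,
$$\int(1+x)^{-j}\,d\mu(x)\ge c.$$

Take $\psi=(1+\mathbb L)^{-j}\Phi$ in (14). By (11), $\|\psi\|_{6,\infty}\le C$. Lemma 6 then gives
$$\int(x-\lambda_N)(1+x)^{-j}\,d\mu(x)\le C\eta.$$
The left side is at least
$$(\lambda_*-\lambda_N)\int(1+x)^{-j}\,d\mu(x)-\lambda_*\mu(\{0\}).$$
This proves (16).

### Step 4. Convergence

For fixed $N$, choose a sequence of quasimodes with $\mathcal E(f,f)\to\lambda_N$. To each of them either Lemma 3 or (16) applies. Thus, for all large $N$,
$$\lambda_N\ge\min\big\{(1+\kappa)\lambda_{n(N)},\ \lambda_*-CN^{-1/2}\big\}.$$
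By (2) and strong induction, $\inf_N\lambda_N>0$. So $l=\liminf\lambda_N$ is positive, and it is finite by (13). It satisfies $l\ge\min\{(1+\kappa)l,\lambda_*\}$, which forces $l\ge\lambda_*$. With (13), we conclude that $\lambda_N\to\lambda_*$.

It follows that, for large $N$,
$$(1+\kappa)\lambda_{n(N)}\ge\lambda_N+\kappa\lambda_*/2. \tag{17}$$
Every quasimode has $\mathcal E(f,f)\le\lambda_N+N^{-2}$. By Lemma 3 and (17), every quasimode therefore has $\|g\|>\delta$. Now (16) and (13) give $|\lambda_N-\lambda_*|\le CN^{-1/2}$. This proves Theorem 1 for $\alpha=2$.

### Step 5. The rate $1/N$

Let $\alpha<2$. Take $\psi=\langle v\rangle^\alpha\varphi$ in (14). Lemma 4 with $s=\alpha$ and $R$ large, together with (15), gives
$$c\|\varphi\|_{\alpha,N}^2\le C+C\eta N^{\alpha/2}\|\varphi\|_{\alpha,N}.$$
Hence
$$\|\varphi\|_{\alpha,N}\le C\big(1+N^{(\alpha-1)/2}\|h\|\big).$$

Lemma 3 applied to $h$, together with (17), gives $\mathcal E(h,h)-\lambda_N\|h\|^2\ge c\|h\|^2$. Pairing $(H_N-\lambda_N)f$ with $h$ and using Lemma 5(c), we obtain
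$$c\|h\|\le N^{-2}+CN^{-1/2}\|\varphi\|_{\alpha,N}\le CN^{-1/2}+CN^{\alpha/2-1}\|h\|.$$
The last term can be absorbed because $\alpha<2$. So $\|h\|\le CN^{-1/2}$ and $\eta\le C/N$. Then (16) gives $\lambda_N\ge\lambda_*-C/N$. Together with (13), this proves Theorems 1 and 2. ∎

**Corollary 7.** If $\Lambda<\Lambda_{\rm tag}$, then $\Gamma_N=\Delta_N$ for all large $N$.

*Proof.* Suppose $\Gamma_N<\Delta_N$. Then there is a quasimode for $\Gamma_N$ orthogonal to all symmetric functions. Its reduced family has $\bar\varphi=0$, by uniqueness. The measure $\mu$ of Step 3 is then supported in $\{0\}\cup[\Lambda_{\rm tag},\infty)$. So Steps 3 and 4 give $\Gamma_N\ge\Lambda_{\rm tag}-CN^{-1/2}$. For large $N$ this contradicts (13). ∎

## 6. Proof of Theorem 3

Work in $L^2(M\otimes M)$ on $\mathbb R^2$, with $R=\sqrt{v^2+w^2}$. Then $\beta=R$, and $Q$ is the projection onto radial functions. Both $\mathcal L$ and $\mathcal T$ preserve parity. For odd $\varphi$,
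$$\ell_\infty(\varphi,\varphi)=\tau_\infty(\varphi,\varphi)=2E[R\,\varphi(v)^2]\ge2E|w|\,\|\varphi\|^2=\sqrt{8/\pi}\,\|\varphi\|^2.$$
Since $\sqrt{8/\pi}>\sqrt2$, it remains to treat even functions.

Write $\varphi=\sum_nc_ne_{2n}$ in normalized Hermite polynomials. Let $F_k$ be the component of $(v,w)\mapsto\varphi(v)$ with angular frequency $2k$. Rotation by $\pi/2$ multiplies $F_k$ by $(-1)^k$. Hence
$$\ell_\infty(\varphi,\varphi)=4\sum_{k\ne0\text{ even}}\langle F_k,RF_k\rangle,\qquad\tau_\infty(\varphi,\varphi)=2\sum_{k\ne0}\langle F_k,RF_k\rangle. \tag{18}$$

Let $\mathcal N=-\nabla^2+R\,\partial_R$ be the Ornstein–Uhlenbeck operator on $\mathbb R^2$. The frequency-$2k$ component of $e_{2n}(v)$ is an eigenfunction of $\mathcal N$ with eigenvalue $2n$. Its squared norm is
$$b_{n,k}=4^{-n}\binom{2n}{n+k}.$$
This follows from the binomial theorem, on writing the creation operator in $v$ as $(a_+^*+a_-^*)/\sqrt2$ in terms of the two circular modes.

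**A Hardy inequality.** Let $F=u(R)e^{im\theta}$ and $0\le\mu<|m|$. Integration by parts gives
$$\big\langle F,\big(\mathcal N-\mu-(m^2-\mu^2)R^{-2}\big)F\big\rangle=\int_0^\infty|u'-\mu u/R|^2Re^{-R^2/2}\,dR\ge0 .$$
The function $x\mapsto x^{-1/2}$ is operator decreasing. So, as forms on functions of frequency $m$,
$$R\ge\sqrt{m^2-\mu^2}\,(\mathcal N-\mu)^{-1/2}. \tag{19}$$

**Two sums.** Put $A_n=4^{-n}\binom{2n}n$. The sequence $\sqrt n\,A_n$ increases from the value $1/2$ at $n=1$. The identities
$$k\binom{2n}{n+k}=n\Big[\binom{2n-1}{n+k-1}-\binom{2n-1}{n+k}\Big]=n\Big[\binom{2n-2}{n+k-2}-\binom{2n-2}{n+k}\Big]$$
telescope to
$$\sum_k|k|\,b_{n,k}=nA_n,\qquad\sum_{k\text{ even}}|k|\,b_{n,k}=\tfrac12(n-1)A_{n-1}.$$

**Lower bounds.** Use (18) and (19) with $m=2k$ and $\mu=0$:
$$\tau_\infty(\varphi,\varphi)\ge\sum_{n\ge1}c_n^2\,\frac{4nA_n}{\sqrt{2n}}\ge\sqrt2\sum_{n\ge1}c_n^2 .$$
For $\ell_\infty$ take $\mu=2$, and note that $\sqrt{4k^2-4}\ge\sqrt3\,|k|$ for $|k|\ge2$:
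$$\ell_\infty(\varphi,\varphi)\ge\sum_{n\ge2}c_n^2\,\sqrt{6(n-1)}\,A_{n-1}\ge\sqrt{3/2}\sum_{n\ge2}c_n^2 .$$
Thus $\Lambda_{\rm tag}\ge\sqrt2$ and $\Lambda\ge\sqrt{3/2}$.

**Upper bound.** On $\operatorname{span}\{e_4,e_6\}$, only $k=\pm2$ contributes to $\ell_\infty$, with weights $8b_{2,2}=1/2$ and $8b_{3,2}=3/4$. Absorb the common radial factor $R^4$ into the measure. Then $t=R^2/2$ has the Gamma$(5)$ law, and the normalized radial functions are $1$ and $\pm(5-t)/\sqrt5$.

Put $r_0=E\sqrt{2t}=315\sqrt{2\pi}/256$. Then
$$E[\sqrt{2t}\,(5-t)]=-r_0/2,\qquad E[\sqrt{2t}\,(5-t)^2]=23r_0/4 .$$
So the matrix of $\ell_\infty$ on this subspace is
$$r_0\begin{pmatrix}1/2&\pm\sqrt{3/160}\\ \pm\sqrt{3/160}&69/80\end{pmatrix}.$$
Its smaller eigenvalue is $r_0(109-\sqrt{1321})/160=1.4005\ldots$, so $\Lambda<1.401$.

The last assertion of Theorem 3 follows from Theorem 1 and Corollary 7. ∎
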